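\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On Exact Additivity for Quantum Channels with Weak Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Amosov, Holevo and Werner \cite{ahw} showed that for channels of the form
$(1-\epsilon)\Id+\epsilon\Phi$ the maximal output $p$-norms are multiplicative,
and the minimal output entropy is additive, to the leading order in $\epsilon$.
The general conjecture which this was meant to test is now known to be false
\cite{wh,hw,has}, and the violations can be arbitrarily large \cite{wang}. One
may still ask whether it holds exactly once the noise is weak enough.

In this paper we show that it does. Every channel on a $d$-level system whose
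entanglement infidelity is at most $\exp(-c_1d^2)$ has multiplicative output
$p$-norms for all $1\le p\le\infty$, additive minimal output entropy and
additive Holevo capacity, when tensored with an {\it arbitrary} second channel
(Theorem 1). No symmetry or nondegeneracy of the noise is assumed. An
exponentially small threshold is unavoidable: in large dimensions additivity
fails at every $\epsilon$ between $\exp(-c_2d)$ and $1/2$ (Theorem 2). For a
single fixed $p>1$ a threshold polynomial in $1/d$ suffices, and we find the
order of growth of its exponent as $p\downarrow1$. We do not close the gap
between $d$ and $d^2$, and the constants are not optimized.

\section{Statement of the problem}

All spaces are finite dimensional and logarithms are natural. We write
$\|A\|_p=(\Tr|A|^p)^{1/p}$ and $H(\rho)=-\Tr\rho\log\rho$. Powers of a positive
operator, including complex ones, are taken on its support. For a completely
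positive map $\Phi(\rho)=\sum_kA_k\rho A_k^*$ let
$\nu_p(\Phi)=\max_\rho\|\Phi(\rho)\|_p$, the maximum being over states. If
$\Phi$ is a channel, i.e.\ preserves the trace, let also
\[
\nu_H(\Phi)=\min_\rho H(\Phi(\rho)),\qquad
C(\Phi)=\max_{\pi_i,\rho_i}\Big[H\Big(\sum_i\pi_i\Phi(\rho_i)\Big)
-\sum_i\pi_iH(\Phi(\rho_i))\Big].
\]
The extrema in $\nu_p$ and $\nu_H$ are attained on pure states. We ask for
which $\Phi$ the relations
\begin{align}
\nu_p(\Phi\otimes\Omega)&=\nu_p(\Phi)\,\nu_p(\Omega),\label{mp}\\
\nu_H(\Phi\otimes\Omega)&=\nu_H(\Phi)+\nu_H(\Omega),\label{ae}\\
C(\Phi\otimes\Omega)&=C(\Phi)+C(\Omega)\label{ac}
\end{align}
hold with every channel $\Omega$. Product inputs give $\ge$ in (\ref{mp}),
(\ref{ac}) and $\le$ in (\ref{ae}).

These relations are known for entanglement breaking channels \cite{shor,keb}
and their complements \cite{hol,kmnr}, for unital qubit channels \cite{kun} and
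for depolarizing channels \cite{kdep}. Following work on amplitude damping
\cite{tang,fang,oai}, relation (\ref{ac}) was recently obtained for all qubit
channels \cite{kit,wu} and for channels covariant under all diagonal unitaries
\cite{wu}. For $d\ge3$ these classes have measure zero near the identity
channel. For a general channel there, the results known to us are approximate
\cite{ahw,lkdw}. The local additivity theorems of \cite{gf,gk} are of a
different kind, since they only concern inputs close to a product state.

We measure the noise of a channel $\Phi$ on $\mathcal B(\mathbb C^d)$, $d\ge2$,
by its entanglement infidelity
\[
r(\Phi)=1-d^{-2}\sum_k|\Tr A_k|^2 .
\]
For $\Phi^{(\epsilon)}=(1-\epsilon)\Id+\epsilon\Phi$ one has
$r(\Phi^{(\epsilon)})\le\epsilon$, whatever the channel $\Phi$.

As in \cite{hol,kmnr}, it is convenient to look at the environment. Let
$V(\phi)$ be the matrix with columns $A_k\phi$. It is linear in the vector
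$\phi$, and $\Phi(|\phi\rangle\langle\phi|)=V(\phi)V(\phi)^*$. Hence
$\nu_p(\Phi)$ is the maximum of $\|V(\phi)^*V(\phi)\|_p$ over unit vectors. Let
$X(\cdot)$ be the corresponding matrix function for $\Omega$. Given a unit input
vector for $\Phi\otimes\Omega$ with Schmidt decomposition
\[
\psi=\sum_{i=1}^m\sqrt{s_i}\,e_i\otimes f_i,\qquad
s_1\ge\dots\ge s_m>0,\quad m\le d,
\]
we put
\begin{equation}\label{T}
V_i=V(e_i),\quad X_i=X(f_i),\quad T_i=V_i\otimes X_i,\quad
T=\sum_i\sqrt{s_i}\,T_i,\quad \omega=T^*T .
\end{equation}
The output is $TT^*$, which has the same nonzero spectrum as $\omega$. So
(\ref{mp}) amounts to $\|\omega\|_p\le\nu_p(\Phi)\nu_p(\Omega)$ for all $\psi$.

Call a completely positive map on $\mathcal B(\mathbb C^d)$ {\it $\eta$-weak}
if, for some choice of $d^2$ Kraus operators (zeros allowed) and some
one-dimensional projection $P$,
\begin{equation}\label{weak}
\|V(\phi)^*V(\phi')-\langle\phi,\phi'\rangle P\|_1\le\eta
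\quad\mbox{for all unit vectors }\phi,\phi'.
\end{equation}

{\bf Lemma 1.} A channel $\Phi$ is $\eta$-weak with $\eta=\sqrt{8d\,r(\Phi)}$.

{\it Proof.} Write $r=r(\Phi)$. After a unitary mixing of the Kraus operators we
have $\Tr A_1=d\sqrt{1-r}$. Let $V_0(\phi)=(\phi,0,\dots,0)$. For a unit vector
$\phi$,
\[
\|V(\phi)-V_0(\phi)\|_2^2\le\|A_1-I\|_2^2+\sum_{k>1}\|A_k\|_2^2
=2d-2d\sqrt{1-r}\le2dr .
\]
Also $\|V(\phi)\|_2=\|V_0(\phi)\|_2=1$, and
$V_0(\phi)^*V_0(\phi')=\langle\phi,\phi'\rangle P$, where $P$ projects onto the
first coordinate. Now use $\|AB\|_1\le\|A\|_2\|B\|_2$. $\Box$

\section{Two-dimensional inputs}

In this section and the next, $1<p\le2$. We put
\[
\theta=\frac{2(p-1)}p\in(0,1],\qquad
\ell(y)=\frac{y^\theta-1}\theta\ge\log y ,
\]
and for two matrices of the same size we define the overlap
\[
\gamma(X,Y)=\Tr\,(XX^*)^{p/2}(YY^*)^{p/2}.
\]
The next lemma says that if the outputs of two orthogonal inputs overlap, then
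mixing these inputs lowers the purity of the environment. The unbounded factor
$\ell(4/\gamma)$ will be essential.

\medskip
{\bf Lemma 2.} Suppose that $\|\alpha X+\beta Y\|_{2p}\le1$ whenever
$|\alpha|^2+|\beta|^2=1$. Let $M=\frac12(X^*X+Y^*Y)$ and $\gamma=\gamma(X,Y)$.
Then $0\le\gamma\le1$, and if $\gamma>0$,
\[
1-\Tr M^p\ \ge\ \frac{p-1}{108}\,\gamma^2\,\ell(4/\gamma).
\]

{\it Proof.} The Cauchy--Schwarz inequality gives $\gamma\le1$. We begin with a
comparison between a Taylor remainder and a Hessian, which for the relative
entropy is found in Gao and Rouz\'e \cite{gr}. For $B>0$ with eigenvalues $b_i$
and Hermitian $W$, written in the eigenbasis of $B$, let
\[
Q_B(W)=\frac1{p(p-1)}\frac{d^2}{dt^2}\Tr(B+tW)^p\Big|_{t=0}
=\sum_{i,j}k(b_i,b_j)|W_{ij}|^2,
\]
where $k(x,y)=\frac{x^{p-1}-y^{p-1}}{(p-1)(x-y)}$ and $k(x,x)=x^{p-2}$. For
$p=2$ this does not depend on $B$. For $p<2$ it is a positive multiple of
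$\int_0^\infty t^{p-1}\Tr[W(B+t)^{-1}W(B+t)^{-1}]\,dt$. Thus $Q_B(W)$ is
nonincreasing in $B$, and it is homogeneous of degree $p-2$ in $B$. If
$B+W\ge0$, put
\[
D_B(W)=\frac{\Tr(B+W)^p-\Tr B^p-p\Tr B^{p-1}W}{p(p-1)}
=\int_0^1(1-t)\,Q_{B+tW}(W)\,dt .
\]
We have $B+tW\ge(1-t)B$, and if $W\le B$ also $B+tW\le(1+t)B$. Since
$\int_0^1\frac{1-t}{1+t}\,dt>\frac13$, it follows that
\begin{equation}\label{comp}
D_B(W)\le Q_B(W),\qquad\mbox{and}\qquad
Q_B(W)\le3D_B(W)\ \mbox{ if }B\pm W\ge0 .
\end{equation}
Below $B$ may be singular. In each case $W$ lives on the support of $B$, and we
restrict to that subspace.

Let $\kappa=(1-\Tr M^p)/(p(p-1))$, $Z=X^*Y$, and
\[
W_1=\tfrac12(Z+Z^*),\qquad W_2=\tfrac i2(Z-Z^*),\qquad
W_3=\tfrac12(X^*X-Y^*Y).
\]
Each of the six operators $M\pm W_l$ has the form $|\alpha X+\beta Y|^2$ with
$|\alpha|^2+|\beta|^2=1$. Averaging (\ref{comp}) over the two signs gives
$Q_M(W_l)\le3\kappa$. Now consider
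\[
G=\begin{pmatrix}X^*X&Z\\Z^*&Y^*Y\end{pmatrix}\ge0,\qquad
G_0=X^*X\oplus Y^*Y,\qquad G_1=M\oplus M .
\]
Then $G_0\pm(G-G_0)\ge0$, and $G-G_1=\sum_l\sigma_l\otimes W_l$ with the Pauli
matrices $\sigma_l$. The linear terms in $D_{G_0}(G-G_0)$ and $D_{G_1}(G-G_1)$
vanish, and $\Tr G_0^p\ge\Tr G_1^p$ by convexity. Hence
\begin{align*}
\tfrac13Q_{G_0}(G-G_0)&\le D_{G_0}(G-G_0)\le D_{G_1}(G-G_1)\\
&\le Q_{G_1}(G-G_1)=2\sum_lQ_M(W_l)\le18\kappa .
\end{align*}

Let $\alpha_i$, $\beta_j$ be the nonzero eigenvalues of $XX^*$, $YY^*$, with
orthonormal eigenvectors $x_i$, $y_j$. Put $c_{ij}=|\langle x_i,y_j\rangle|^2$
and $t_{ij}=\frac12|\log(\alpha_i/\beta_j)|$. Then
$\gamma=\sum c_{ij}(\alpha_i\beta_j)^{p/2}$, and the last estimate reads
\[
\sum_{i,j}c_{ij}\,\alpha_i\beta_j\,k(\alpha_i,\beta_j)
=\sum_{i,j}c_{ij}(\alpha_i\beta_j)^{p/2}\,
\frac{\sinh((p-1)t_{ij})}{(p-1)\sinh t_{ij}}\ \le\ 27\kappa .
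\]
The fraction is nonincreasing in $t_{ij}$, because $t\coth t$ increases. Fix
$t>0$. If $t_{ij}>t$, then
$(\alpha_i\beta_j)^{p/2}\le e^{-pt}(\alpha_i^p+\beta_j^p)$. The row and column
sums of $(c_{ij})$ are at most $1$, and so are $\sum\alpha_i^p$ and
$\sum\beta_j^p$. Splitting the sum for $\gamma$ at $t_{ij}=t$, we get
\[
\gamma\le2e^{-pt}+27\kappa\,\frac{(p-1)\sinh t}{\sinh((p-1)t)}
\le2e^{-pt}+27\kappa\,\frac{(p-1)e^{pt}}{e^{2(p-1)t}-1}.
\]
The choice $e^{pt}=4/\gamma$ gives
$\gamma^2\ell(4/\gamma)\le108\,p\kappa$, which is the claim. $\Box$

\section{Entangled inputs}

We now compare $\Tr\omega^p$ with its values on product inputs, each built from
two Schmidt vectors. Define a symmetric probability distribution on pairs
$(i,k)$ by
\[
w_{ik}=\frac{\min(s_i,s_k)}d\quad(i\ne k),\qquad
w_{ii}=s_i-\sum_{k\ne i}w_{ik},
\]
and let $\E$ denote the average with respect to it. In the notation (\ref{T})
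put
\[
a_{ik}=\tfrac12(V_i^*V_i+V_k^*V_k),\qquad
a'_{ik}=\tfrac12(V_i^*V_i-V_k^*V_k).
\]
Let $\gamma^\Phi_{ii}=0$, and for $i\ne k$ let
\[
\gamma^\Phi_{ik}=\max\{\gamma(V_i,V_k),\,\gamma(V_+,V_-)\},\qquad
V_\pm=(V_i\pm V_k)/\sqrt2 .
\]
Define $b_{ik}$, $b'_{ik}$, $\gamma^\Omega_{ik}$ in the same way from the $X_i$.
The quantities
\[
\tau_{ik}=a_{ik}\otimes b_{ik},\qquad \Delta_{ik}=a'_{ik}\otimes b'_{ik},\qquad
\gamma_{ik}=\gamma^\Phi_{ik}\gamma^\Omega_{ik}
\]
are symmetric in $i,k$, and
$\frac12(T_i^*T_i+T_k^*T_k)=\tau_{ik}+\Delta_{ik}$.

\medskip
{\bf Lemma 3.} For arbitrary completely positive $\Phi,\Omega$ and $1<p\le2$,
\[
\Tr\omega^p\le\E\Big[\Tr\tau_{ik}^p+2p\,|L_{ik}|+12(p-1)d^2\gamma_{ik}\Big],
\]
where
\[
L_{ik}=\Tr\,\tau_{ik}^{p-1}\Big(\tfrac12\Delta_{ik}
+\sum_{j>i}\sqrt{s_j/s_i}\;T_i^*T_j\Big).
\]

Note that each overlap is weighted by the {\it smaller} of its two Schmidt
coefficients, and carries the factor $p-1$. This will make our estimates uniform
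in $\psi$ and in $p$.

{\it Proof.} We use complex interpolation in the manner of Riesz and Thorin, on
the strip $\frac14\le x\le\frac12$, $x=\re z$. Put $\zeta=pz-\frac12$ and
\begin{gather*}
T_i(z)=\sum_k\frac{w_{ik}}{s_i}\,T_i\tau_{ik}^\zeta,\qquad
T(z)=\sum_i\sqrt{s_i}\,T_i(z),\\
R_{ik}(z)=\tfrac12\Delta_{ik}\tau_{ik}^\zeta
+\sum_{j>i}\sqrt{s_j/s_i}\;T_i^*T_j(z),\qquad
g(z)=\E\Tr\,\tau_{ik}^{p-1-\zeta}R_{ik}(z).
\end{gather*}
These functions are analytic and bounded on the strip. At $z_0=1/(2p)$ we have
$\zeta=0$. Since $T_i^*T_i\le4\tau_{ik}$, this gives $T_i(z_0)=T_i$, $T(z_0)=T$
and $g(z_0)=\E L_{ik}$.

Each $T_i(z)$ is a convex combination. By the operator convexity of
$A\mapsto A^*A$ and the symmetry of $w_{ik}$,
\[
\sum_is_i\,T_i(z)^*T_i(z)\le\E\,\tau_{ik}^{\bar\zeta}T_i^*T_i\tau_{ik}^\zeta
=\E\big[\tau_{ik}^{2px}+\tau_{ik}^{\bar\zeta}\Delta_{ik}\tau_{ik}^\zeta\big].
\]
Adding the cross terms, and writing $O_{ik}=\tau_{ik}^{\bar\zeta}R_{ik}(z)$, we
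obtain
\begin{equation}\label{op}
0\le T(z)^*T(z)\le\E\big[\tau_{ik}^{2px}+O_{ik}+O_{ik}^*\big].
\end{equation}
Let $S=\E\Tr\tau_{ik}^p$. On the line $x=\frac12$ we have
$p-1-\zeta=\bar\zeta$, so $g=\E\Tr O_{ik}$. The trace of (\ref{op}) gives
\begin{equation}\label{two}
\tfrac12\|T(z)\|_2^2\le\tfrac12S+\re g(z).
\end{equation}
On the line $x=\frac14$ we have $p-1-\zeta=\frac p2+\bar\zeta$, so
$g=\E\Tr\tau_{ik}^{p/2}O_{ik}$. Since $\|\cdot\|_2^2$ is convex, and monotone on
positive operators, (\ref{op}) gives
\begin{equation}\label{four}
\tfrac14\|T(z)\|_4^4\le\tfrac14\E\|\tau_{ik}^{p/2}+O_{ik}+O_{ik}^*\|_2^2
\le\tfrac14S+\re g(z)+\E\|O_{ik}\|_2^2 .
\end{equation}

Let us estimate the last term, still for $x=\frac14$. If $X^*X\le2A$, then
$XA^{p/2-1}X^*\le2^{1-p/2}(XX^*)^{p/2}$. To see this, apply the operator
nonincreasing function $t^{p/2-1}$ to $\frac12X^*X+\delta I\le A+\delta I$,
multiply by $X$ and $X^*$, and let $\delta\downarrow0$. If also $Y^*Y\le2B$, it
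follows that
\[
\|A^{\bar\zeta}X^*YB^\zeta\|_2^2=\Tr\,(XA^{p/2-1}X^*)(YB^{p/2-1}Y^*)
\le2\gamma(X,Y).
\]
We use this in each tensor factor. For $\Delta_{ik}$ we note that $a'_{ik}$ is
the Hermitian part of $V_+^*V_-$, and that $V_\pm^*V_\pm\le2a_{ik}$. The result
is
\[
\|\tau_{ik}^{\bar\zeta}T_i^*T_j\tau_{jl}^\zeta\|_2^2\le4\gamma_{ij}\quad(j\ne i),
\qquad
\|\tau_{ik}^{\bar\zeta}\Delta_{ik}\tau_{ik}^\zeta\|_2^2\le4\gamma_{ik}.
\]
By convexity the first bound also holds for
$\tau_{ik}^{\bar\zeta}T_i^*T_j(z)$. There are at most $d$ terms in $R_{ik}$, so
\[
\E\|O_{ik}\|_2^2\le d\Big(\E\gamma_{ik}+4\sum_{i<j}s_j\gamma_{ij}\Big)
=(d+2d^2)\,\E\gamma_{ik}\le\Gamma:=3d^2\,\E\gamma_{ik}.
\]

Finally let $F=\Tr\omega^p$ and $f(z)=\Tr\omega^{p-1-\zeta}T^*T(z)$, so that
$f(z_0)=F$. The nonzero singular values of $\omega^{p-1-\zeta}T^*$ are those of
$\omega^{p(1-x)}$. By the inequalities of H\"older and Young,
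\[
|f(z)|\le(1-x)F+x\,\|T(z)\|_{1/x}^{1/x}.
\]
Together with (\ref{two}) and (\ref{four}) this shows that the bounded harmonic
function
\[
\re f(z)-\re g(z)-(1-x)F-xS-(2-4x)\Gamma
\]
is nonpositive on both boundary lines. It is therefore nonpositive at $z_0$,
which means $F\le S+2p\re g(z_0)+4(p-1)\Gamma$. $\Box$

\section{Weak Noise}

We treat the ranges $p\le2$ and $p\ge2$ separately. Trace preservation is not
assumed in the two propositions, and this will be used when we come to the
capacity.

\medskip
{\bf Proposition 1.} Let $1<p\le2$, $K=2592\,d^2$ and
\[
\eta_p=\frac1{3K}\,(1+\theta K)^{-1/\theta}\ \ge\ \frac{e^{-K}}{3K}.
\]
If $\Phi$ is $\eta_p$-weak, then (\ref{mp}) holds for every completely positive
$\Omega$.

{\it Proof.} By (\ref{weak}), $|\nu_p(\Phi)-1|\le\eta_p$. Since
$2\eta_p/(1-\eta_p)\le3\eta_p$, the map $\Phi/\nu_p(\Phi)$ is $\eta$-weak with
$\eta=3\eta_p$. We may thus assume that $\nu_p(\Phi)=\nu_p(\Omega)=1$ and that
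$\Phi$ is $\eta$-weak.

Fix $(i,k)$, and write $a=a_{ik}$, $b=b_{ik}$, $u=\Tr a^p$, $v=\Tr b^p$. Then
$u,v\le1$ and $\Tr\tau_{ik}^p=uv$. By Lemma 3 it is enough to prove
\begin{equation}\label{goal}
2p\,|L_{ik}|\le\tfrac12(1-uv),\qquad
12(p-1)d^2\gamma_{ik}\le\tfrac12(1-uv).
\end{equation}
We shall use that both $1-u$ and $1-v$ are at most $1-uv$.

Consider the $m\times m$ matrices
\[
\Xi_{lj}=\delta_{lj}-\Tr a^{p-1}V_l^*V_j,\qquad
\Xi'_{lj}=\delta_{lj}-\Tr b^{p-1}X_l^*X_j .
\]
H\"older's inequality gives $0\le\Tr a^{p-1}V(\phi)^*V(\phi)\le\|\phi\|^2$.
Hence $0\le\Xi\le I$, and likewise $0\le\Xi'\le I$. By definition,
\[
\Xi_{ii}+\Xi_{kk}=2(1-u),\qquad \Xi'_{ii}+\Xi'_{kk}=2(1-v).
\]
Both $a$ and $V_j^*V_j$ are positive contractions within trace norm $\eta$ of
$P$, and $a^{p-1}\ge a$. So $\Xi_{jj}\le1-\Tr aV_j^*V_j\le2\eta$ for all $j$.
For $j\ne i$ we conclude that
\[
|\Tr\tau_{ik}^{p-1}T_i^*T_j|=|\Xi_{ij}\Xi'_{ij}|
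\le(\Xi_{ii}\Xi_{jj}\Xi'_{ii}\Xi'_{jj})^{1/2}\le\sqrt{8\eta}\,(1-uv).
\]
Also
\[
|\Tr\tau_{ik}^{p-1}\Delta_{ik}|
=\tfrac14|\Xi_{ii}-\Xi_{kk}|\,|\Xi'_{ii}-\Xi'_{kk}|\le\eta\,(1-uv).
\]
Thus $2p|L_{ik}|\le4d\sqrt{8\eta}\,(1-uv)$. As $\eta\le1/K$, the first
inequality in (\ref{goal}) follows.

For the second one, let $V=V(\phi)$ and $V'=V(\phi')$ with orthonormal
$\phi,\phi'$. These are contractions, so by the polar decomposition and
(\ref{weak}),
\[
\gamma(V,V')\le\Tr\,(VV^*)^{1/2}(V'V'^*)^{1/2}\le\|V^*V'\|_1\le\eta .
\]
Hence $\gamma^\Phi_{ik}\le\eta$. Let
$\gamma=\max(\gamma^\Phi_{ik},\gamma^\Omega_{ik})$, which we may assume to be
positive. Lemma 2 applies to the pairs $(V_i,V_k)$ and $(V_+,V_-)$ with $M=a$,
and to the corresponding pairs for $\Omega$ with $M=b$. Therefore
\[
1-uv\ge\frac{p-1}{108}\,\gamma^2\ell(4/\gamma),
\]
and it remains to check that $K\gamma_{ik}\le\gamma^2\ell(4/\gamma)$. If
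$\gamma\ge K\eta$, then $K\gamma_{ik}\le K\eta\gamma\le\gamma^2$, while
$\ell(4/\gamma)\ge\log4>1$. If $\gamma<K\eta=(1+\theta K)^{-1/\theta}$, then
$\ell(4/\gamma)\ge K$, while $\gamma_{ik}\le\gamma^2$. $\Box$

\medskip
For larger $p$ we need the inequality behind King's theorem on entanglement
breaking channels \cite{keb}: for positive $A_\pm,B_\pm$ and $p\ge1$,
\begin{equation}\label{king}
\Tr(A_+\otimes B_++A_-\otimes B_-)^p\le\Tr(A_++A_-)^p\,\max_\pm\Tr B_\pm^p .
\end{equation}
It follows from the Lieb--Thirring inequality
$\Tr(JBJ^*)^p\le\Tr(J^*J)^pB^p$ on taking
$J=(A_+^{1/2},A_-^{1/2})\otimes I$ and $B=(I\otimes B_+)\oplus(I\otimes B_-)$.

\medskip
{\bf Proposition 2.} Let $2\le p\le\infty$. If $\Phi$ is $\eta$-weak with
$\eta=1/(48d^3)$, then (\ref{mp}) holds for every completely positive $\Omega$.

{\it Proof.} We may assume $\nu_p(\Omega)=1$ and $p<\infty$, the case $p=\infty$
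being a limit. The plan is to add a term which makes $\omega$ separable, to
apply (\ref{king}), and then to remove that term. Put
\[
a=\sum_is_iV_i^*V_i,\quad b=\sum_is_iX_i^*X_i,\quad v=\Tr b^p\le1,\quad
W=\omega-a\otimes b .
\]
Let $E^\alpha$, $1\le\alpha\le m^2$, be the usual orthonormal basis of the
Hermitian $m\times m$ matrices, so that $\sum_{ij}|E^\alpha_{ij}|\le\sqrt2$.
With $t_\alpha=\sum_is_iE^\alpha_{ii}$, define the Hermitian operators
\begin{align*}
G_\alpha&=2m^2\sum_{i,j}E^\alpha_{ij}\,(V_i^*V_j-\delta_{ij}a),\\
D_\alpha&=\frac12\sum_{i,j}(\overline{E^\alpha_{ij}}-t_\alpha\delta_{ij})
\sqrt{s_is_j}\,X_i^*X_j .
\end{align*}
Completeness of the basis gives $\sum_\alpha t_\alpha G_\alpha=0$, and then
$W=m^{-2}\sum_\alpha G_\alpha\otimes D_\alpha$. By (\ref{weak}),
$\|G_\alpha\|_1\le6d^2\eta=1/(8d)$. Since $\|E^\alpha-t_\alpha I\|\le2$, we have
$b\pm D_\alpha=\sum_{ij}\rho^\pm_{ij}X_i^*X_j$ with density matrices $\rho^\pm$.
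Hence $b\pm D_\alpha\ge0$ and $\Tr(b\pm D_\alpha)^p\le1$. By convexity the
latter implies
\begin{equation}\label{lin}
p\,|\Tr b^{p-1}D_\alpha|\le1-v .
\end{equation}

Since $\|a-P\|_1\le\eta$, the operator $a$ has one eigenvalue
$\lambda\ge1-\eta$, and its other $d^2-1$ eigenvalues are at most $\eta$. Let
$\Pi$ be the spectral projection of the latter, and let $\hat a=a+\Pi/(2d)$.
Then $\hat a\pm4G_\alpha\ge0$. Moreover $\eta+1/(2d)\le\lambda/d$, so
$\Tr\hat a^p\le2\lambda^p$. Apply (\ref{king}) to
\[
\hat a\otimes b+4G_\alpha\otimes D_\alpha
=\tfrac12\sum_\pm(\hat a\pm4G_\alpha)\otimes(b\pm D_\alpha)
\]
and average over $\alpha$. This gives
$\Tr(\hat a\otimes b+4W)^p\le\Tr\hat a^p$, and by convexity
\begin{equation}\label{sep}
\Tr(\hat a\otimes b+W)^p\le\big(\tfrac34v+\tfrac14\big)\Tr\hat a^p
\le v\Tr\hat a^p+\tfrac12\lambda^p(1-v).
\end{equation}

Now let $\omega_t=\omega+t\,\Pi\otimes b\ge0$ for $t\ge0$. We work in a product
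eigenbasis of $a$ and $b$, in which $(a+t\Pi)\otimes b$ is diagonal with entries
$\mu_l(t)$. As $y^{p-1}$ is convex,
\[
(\omega_t^{p-1})_{ll}\ge(\mu_l+W_{ll})^{p-1}
\ge\mu_l^{p-1}+(p-1)\mu_l^{p-2}W_{ll}.
\]
Since $\dot\mu_l\ge0$, we obtain
\[
\frac d{dt}\Tr\omega_t^p=p\sum_l\dot\mu_l\,(\omega_t^{p-1})_{ll}
\ge\frac d{dt}\sum_l\big(\mu_l^p+p\,\mu_l^{p-1}W_{ll}\big).
\]
Integration from $0$ to $1/(2d)$ yields
\[
\Tr(\hat a\otimes b+W)^p-\Tr\omega^p\ge v(\Tr\hat a^p-\Tr a^p)
+p\Tr\big[(\hat a^{p-1}-a^{p-1})\otimes b^{p-1}\big]W .
\]
The last term has modulus at most $\frac12\lambda^p(1-v)$. This follows from
(\ref{lin}), $\|\hat a^{p-1}-a^{p-1}\|\le\lambda^{p-1}$ and
$\|G_\alpha\|_1\le\lambda/2$. Comparing with (\ref{sep}), we get
\[
\Tr\omega^p\le v\Tr a^p+(1-v)\lambda^p\le\Tr a^p\le\nu_p(\Phi)^p.\qquad\Box
\]

We can now prove the exact form of the weak noise theorem of \cite{ahw}.

\medskip
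{\bf Theorem 1.} There is an absolute constant $c_1$ such that the following
holds for every $d\ge2$, every channel $\Phi$ on $\mathcal B(\mathbb C^d)$, and
every channel $\Omega$ with arbitrary finite input and output dimensions.
\begin{itemize}
\item[(i)] For $1<p\le\infty$, relation (\ref{mp}) holds provided that
\[
r(\Phi)\le\exp\Big(-c_1\min\Big\{d^2,\ \frac{\log d}{1-1/p}\Big\}\Big).
\]
\item[(ii)] If $r(\Phi)\le\exp(-c_1d^2)$, then (\ref{mp}) holds for all
$1\le p\le\infty$, and so do (\ref{ae}) and (\ref{ac}).
\end{itemize}

{\it Proof.} We have
$\log(1/\eta_p)\le\log(3K)+\min\{K,\ \theta^{-1}\log(1+K)\}$. So (i) follows
from Lemma 1 and the two propositions. It contains the first assertion of (ii),
the case $p=1$ being trivial.

For the remaining assertions take $c_1$ so large that $\Phi$ is $\eta$-weak with
some $\eta<e^{-K}/(3K)$. We use the filtering argument of Audenaert and
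Braunstein \cite{ab}. For a Hermitian operator $N$ on the input space put
\[
\nu_H(\Phi;N)=\min_\rho\,[H(\Phi(\rho))-\Tr\rho N],\qquad
\Phi_{p,N}(\rho)=\Phi\big(e^{(p-1)N/2}\rho\,e^{(p-1)N/2}\big).
\]
We have $\Phi_{p,N}(\rho)=t\,\Phi(\rho')$, where $t=\Tr\rho\,e^{(p-1)N}$ and
$\rho'$ is a state. As $p\downarrow1$, we have $\rho'\to\rho$ and
$(p-1)^{-1}\log t\to\Tr\rho N$ uniformly in $\rho$. By Dini's theorem,
$(p-1)^{-1}\log\Tr\sigma^p\to-H(\sigma)$ uniformly on states $\sigma$. Thus, for
any channel,
\[
\nu_H(\Phi;N)=-\lim_{p\downarrow1}\frac p{p-1}\log\nu_p(\Phi_{p,N}).
\]
For fixed $N$ and $p$ close to $1$, the map $\Phi_{p,N}$ is $\eta_p$-weak by
continuity. Applying Proposition 1 to $\Phi_{p,N}\otimes\Omega_{p,N'}$ and
passing to the limit, we find
\begin{equation}\label{tilt}
\nu_H(\Phi\otimes\Omega;\,N\otimes I+I\otimes N')
=\nu_H(\Phi;N)+\nu_H(\Omega;N')
\end{equation}
for all Hermitian $N,N'$. The case $N=N'=0$ is (\ref{ae}).

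By \cite{sw}, the capacity of any channel is its relative entropy radius:
\[
C(\Phi)=\inf_\sigma\max_\rho\Tr\Phi(\rho)\,(\log\Phi(\rho)-\log\sigma)
=\inf_\sigma\big[-\nu_H(\Phi;-\Phi^*(\log\sigma))\big].
\]
Here $\sigma$ runs over the invertible states on the output space, and $\Phi^*$
is the adjoint map, which is unital. Restricting the infimum for
$\Phi\otimes\Omega$ to product states and using (\ref{tilt}), we obtain
$C(\Phi\otimes\Omega)\le C(\Phi)+C(\Omega)$. $\Box$

\medskip
Since $\Omega$ is arbitrary, induction extends the theorem to products
$\Phi_1^{(\epsilon)}\otimes\dots\otimes\Phi_n^{(\epsilon)}$, with a threshold
for $\epsilon$ that does not depend on $n$. In particular, under the hypothesis
of (ii) the classical capacity $\lim_nC(\Phi^{\otimes n})/n$ equals $C(\Phi)$.

\section{Random Unitary Channels}

It remains to show that the noise does have to be exponentially small. As in
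\cite{hw,has}, we use a pair of random channels and a maximally entangled input.
As in \cite{asw}, a single channel is controlled through Schatten norms on a
random subspace. The entropy gain comes from a different coincidence than in
those papers: an error $U$ in the first channel alone has the same effect as the
error $U^T$ in the second channel alone. This happens with probability of order
$\epsilon$.

\medskip
{\bf Theorem 2.} There is an absolute constant $c_2>0$, and for every
sufficiently large $d$ there are channels $\Phi_1,\Phi_2$ on
$\mathcal B(\mathbb C^d)$, with the following properties.
\begin{itemize}
\item[(i)] For every $\epsilon$ with $\exp(-c_2d)\le\epsilon\le1/2$,
\[
\nu_H(\Phi_1^{(\epsilon)}\otimes\Phi_2^{(\epsilon)})
\le\nu_H(\Phi_1^{(\epsilon)})+\nu_H(\Phi_2^{(\epsilon)})-\epsilon/3 .
\]
\item[(ii)] For every such $\epsilon$ there is a channel $\Omega$ with
\[
C(\Phi_1^{(\epsilon)}\otimes\Omega)\ge C(\Phi_1^{(\epsilon)})+C(\Omega)+\epsilon/3 .
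\]
\item[(iii)] Fix $1<p<2$ and $0<\alpha<(2-p)/(p-1)$, and let
$\epsilon=d^{-\alpha}$. Then (\ref{mp}) fails for
$\Phi_1^{(\epsilon)},\Phi_2^{(\epsilon)}$ once $d$ is large enough.
\end{itemize}

{\it Proof.} Let $n=\lfloor d/100\rfloor$, let $U_1,\dots,U_n$ be independent
Haar distributed unitaries on $\mathbb C^d$, and put
\[
\Phi_1(\rho)=\frac1n\sum_kU_k\rho\,U_k^*,\qquad
\Phi_2(\rho)=\frac1n\sum_kU_k^T\rho\,(U_k^T)^* .
\]
We use the following concentration inequality \cite[Theorem 5.17]{mec}. A real
function of $(U_1,\dots,U_n)$ which is $1$-Lipschitz for the metric
$(\sum_k\|U_k-U_k'\|_2^2)^{1/2}$ exceeds its mean by $t$ with probability at
most $\exp(-(d-2)t^2/24)$.

Let $V(\phi)=(U_1\phi,\dots,U_n\phi)$. For unit vectors $\phi,\chi$, the
functions $\|V(\phi)\|_4$ and $\|V(\phi)^*\chi\|$ are $1$-Lipschitz. The mean of
$\|V(\phi)\|_4^4$ is $n+n(n-1)/d\le1.01\,n$, and that of $\|V(\phi)^*\chi\|^2$
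is $n/d\le1$. Take a $0.01$-net of the unit sphere with at most $201^{2d}$
points, and use $t=0.01\,n^{1/4}$ and $t=30$ respectively. With probability
tending to one as $d\to\infty$,
\[
\|V(\phi)\|_4\le(1.01^{1/4}+0.01)\,n^{1/4},\qquad \|V(\phi)^*\chi\|\le31
\]
for all $\phi,\chi$ in the net. These expressions are seminorms in each vector.
So the bounds extend to all unit vectors after division by $0.99$ and $0.98$
respectively, giving $\|V(\phi)\|_4^4\le1.1\,n$ and $\|V(\phi)\|\le32$. The
$U_k^T$ are also independent and Haar distributed. We may therefore fix the
unitaries so that every output $\sigma$ of $\Phi_1$ or $\Phi_2$ on a pure state
satisfies
\begin{equation}\label{flat}
\Tr\sigma^2\le1.1/n,\qquad\|\sigma\|\le1024/n .
\end{equation}

The corresponding output of $\Phi_i^{(\epsilon)}$ is
$(1-\epsilon)|\phi\rangle\langle\phi|+\epsilon\sigma$. Let $\lambda_j$ be its
eigenvalues and $\sigma_j$ those of $\sigma$, in decreasing order. By
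(\ref{flat}) and interlacing,
\begin{equation}\label{eig}
\lambda_1=1-\epsilon(1-t)\ \mbox{ with }\ 0\le t\le1024/n,\qquad
\lambda_{j+1}\le\epsilon\sigma_j .
\end{equation}
Next let $\psi_0=d^{-1/2}\sum_je_j\otimes e_j$ in the standard basis. Then
$(U_k\otimes I)\psi_0=(I\otimes U_k^T)\psi_0$. So the output $\rho_0$ of
$\Phi_1^{(\epsilon)}\otimes\Phi_2^{(\epsilon)}$ on $\psi_0$ is a mixture of pure
states with the weights
\begin{equation}\label{wts}
(1-\epsilon)^2\ \mbox{(once)},\qquad
\frac{2\epsilon(1-\epsilon)}n\ \mbox{($n$ times)},\qquad
\frac{\epsilon^2}{n^2}\ \mbox{($n^2$ times)}.
\end{equation}
Its spectrum therefore majorizes these weights.

(i) Let $h$ be the binary entropy and
$H_0=h(\epsilon)+\epsilon\log n\le\epsilon(1+\log(n/\epsilon))$. By (\ref{wts}),
\[
H(\rho_0)\le2H_0-2\epsilon(1-\epsilon)\log2\le2H_0-\epsilon\log2 .
\]
For a single channel put $\mu=\epsilon(1-t)$. Bound the entropy of the
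distribution $(\lambda_j/\mu)_{j\ge2}$ from below by its R\'enyi entropy of
order two. Using (\ref{flat}), (\ref{eig}), $h(\mu)\ge(1-t)h(\epsilon)$ and
$(1-t)\log(1-t)\ge-t$, we get
\begin{align*}
-\sum_j\lambda_j\log\lambda_j&\ge h(\mu)+\mu\log\frac{n(1-t)^2}{1.1}\\
&\ge H_0-\epsilon\Big[\log1.1+\frac{1024}n\Big(3+\log\frac n\epsilon\Big)\Big].
\end{align*}
With $c_2=10^{-7}$ and $d$ large, the square bracket is at most $1/8$ for all
$\epsilon\ge\exp(-c_2d)$. Since $\log2-1/4>1/3$, this gives
\begin{equation}\label{gap}
H(\rho_0)\le\nu_H(\Phi_1^{(\epsilon)})+\nu_H(\Phi_2^{(\epsilon)})-\epsilon/3 .
\end{equation}

(ii) We apply Shor's extension \cite{shor2} to the second channel only. Let
$\Omega$ measure an additional input register with $d^2$ values, apply
$\Phi_2^{(\epsilon)}$ to the main input, and conjugate the result by the
discrete Weyl operator selected by the measurement. Concavity of the entropy
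gives $C(\Omega)\le\log d-\nu_H(\Phi_2^{(\epsilon)})$, and clearly
$C(\Phi_1^{(\epsilon)})\le\log d-\nu_H(\Phi_1^{(\epsilon)})$. Now feed
$\Phi_1^{(\epsilon)}\otimes\Omega$ with $\psi_0$ and a uniformly distributed
value of the register. Every output has entropy $H(\rho_0)$. The average output
is maximally mixed, because $\Phi_1^{(\epsilon)}$ is unital. Hence
$C(\Phi_1^{(\epsilon)}\otimes\Omega)\ge2\log d-H(\rho_0)$, and (\ref{gap})
applies.

(iii) Put $y=(1-\epsilon)^p$ and $x=\epsilon^pn^{1-p}$. As $d\to\infty$ we have
$y\to1$ and $x\to0$, and the condition on $\alpha$ gives $\epsilon/n=o(x)$. From
(\ref{flat}), (\ref{eig}) and $\Tr\sigma^p\le(\Tr\sigma^2)^{p-1}$ we get
$\nu_p(\Phi_i^{(\epsilon)})^p\le y+(1.1^{p-1}+o(1))\,x$. Hence
\[
\nu_p(\Phi_1^{(\epsilon)})^p\,\nu_p(\Phi_2^{(\epsilon)})^p
\le y^2+(2\cdot1.1^{p-1}+o(1))\,xy .
\]
On the other hand, $\Tr\rho_0^p\ge y^2+2^pxy$ by (\ref{wts}), and
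$2^p>2\cdot1.1^{p-1}$. $\Box$

\medskip
The violation in (i) is of order $\epsilon$, so it is consistent with the result
of \cite{ahw}, which concerns the order $\epsilon\log(1/\epsilon)$. Part (iii)
shows that the exponent of $d$ in Theorem 1(i) must grow like $1/(p-1)$ as
$p\downarrow1$. Finally, let $r_*(d)$ be the largest infidelity below which
(\ref{ae}) holds for all $\Phi$ on $\mathcal B(\mathbb C^d)$ and all $\Omega$.
For large $d$ the two theorems give
\[
c_2\,d\ \le\ \log\frac1{r_*(d)}\ \le\ c_1\,d^2 ,
\]
and the same is true for (\ref{ac}). The exact order of growth remains open.

\begin{thebibliography}{99}
\bibitem{ahw} G. G. Amosov, A. S. Holevo, R. F. Werner, On some additivity
problems in quantum information theory, 2000. arXiv:math-ph/0003002.

\bibitem{asw} G. Aubrun, S. Szarek, E. Werner, Nonadditivity of R\'enyi entropy
and Dvoretzky's theorem, J. Math. Phys. {\bf 51}, 022102, 2010.

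\bibitem{ab} K. M. R. Audenaert, S. L. Braunstein, On strong superadditivity of
the entanglement of formation, Commun. Math. Phys. {\bf 246}, 443--452, 2004.

\bibitem{fang} K. Fang, The classical capacity of generalized amplitude-damping
channels and its strong-converse exponent. arXiv:2609.14621.

\bibitem{gr} L. Gao, C. Rouz\'e, Complete entropic inequalities for quantum
Markov chains, Arch. Ration. Mech. Anal. {\bf 245}, 183--238, 2022.

\bibitem{gf} G. Gour, S. Friedland, The minimum entropy output of a quantum
channel is locally additive. arXiv:1105.6122.

\bibitem{gk} G. Gour, T. Kemp, The minimum R\'enyi entropy output of a quantum
channel is locally additive. arXiv:1601.00982.

\bibitem{has} M. B. Hastings, Superadditivity of communication capacity using
entangled inputs, Nature Physics {\bf 5}, 255--257, 2009.

\bibitem{hw} P. Hayden, A. Winter, Counterexamples to the maximal $p$-norm
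multiplicativity conjecture for all $p>1$, Commun. Math. Phys. {\bf 284},
263--280, 2008.

\bibitem{hol} A. S. Holevo, Complementary channels and the additivity problem,
Theory Probab. Appl. {\bf 51}, 92--100, 2007.

\bibitem{kun} C. King, Additivity for unital qubit channels, J. Math. Phys.
{\bf 43}, 4641--4653, 2002.

\bibitem{kdep} C. King, The capacity of the quantum depolarizing channel, IEEE
Trans. Inform. Theory {\bf 49}, 221--229, 2003.

\bibitem{keb} C. King, Maximal $p$-norms of entanglement breaking channels,
Quantum Inf. Comput. {\bf 3}, 186--190, 2003.

\bibitem{kmnr} C. King, K. Matsumoto, M. Nathanson, M. B. Ruskai, Properties of
conjugate channels with applications to additivity and multiplicativity, Markov
Process. Related Fields {\bf 13}, 391--423, 2007.

\bibitem{kit} K. Kitamura, Lean proof of strong Holevo additivity for qubit
channels, GitHub repository, 2026.

\bibitem{lkdw} F. Leditzky, E. Kaur, N. Datta, M. M. Wilde, Approaches for
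approximate additivity of the Holevo information of quantum channels.
arXiv:1709.01111.

\bibitem{mec} E. S. Meckes, The Random Matrix Theory of the Classical Compact
Groups, Cambridge University Press, 2019.

\bibitem{oai} OpenAI, Classical capacity and entropy inequalities for
generalized amplitude damping, preprint, github.com/openai/math, 2026.

\bibitem{sw} B. Schumacher, M. D. Westmoreland, Optimal signal ensembles, Phys.
Rev. A {\bf 63}, 022308, 2001.

\bibitem{shor} P. W. Shor, Additivity of the classical capacity of
entanglement-breaking quantum channels, J. Math. Phys. {\bf 43}, 4334--4340,
2002.

\bibitem{shor2} P. W. Shor, Equivalence of additivity questions in quantum
information theory, Commun. Math. Phys. {\bf 246}, 453--472, 2004.

\bibitem{tang} Z. Tang, C. Zhu, G. Bai, X. Wang, Classical capacity and
entanglement cost of the amplitude damping channel. arXiv:2609.28592.

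\bibitem{wang} J. Wang, Unbounded Holevo additivity gaps in finite dimensions.
arXiv:2609.18222.

\bibitem{wh} R. F. Werner, A. S. Holevo, Counterexample to an additivity
conjecture for output purity of quantum channels, J. Math. Phys. {\bf 43},
4353--4357, 2002.

\bibitem{wu} P. Wu, Classical communication over quantum channels: does
entanglement help in nature? arXiv:2610.40585.
\end{thebibliography}
\end{document}
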